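# When Does AdS/QCD Deliver Spherical Events?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the narrow-width decay cascade of the $n$-th Kaluza–Klein mode of a self-coupled bulk scalar as $n\to\infty$, for hard and soft walls and for every dimension $\Delta\ge2$ of the dual operator. With a hard wall the sphericity tends to one if and only if $\Delta$ is an even integer. The probability of a non-spherical event then falls as $n^{-1/2}$, and this rate is sharp. For every other $\Delta$, both walls lead to the same scale-invariant cascade, and events never become spherical. We obtain its splitting function, multiplicity exponent and energy–energy correlator exactly. For $\Delta$ slightly above 2 the correlator has a power-law collinear singularity, with an exponent fixed by a digamma equation. Thus a two-derivative bulk theory can produce jets without stringy dynamics.

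## 1 Introduction

Event shapes are one of the clearest ways to distinguish QCD from theories with a gravity dual. Strassler conjectured that events at large 't Hooft coupling are spherical [1], and Hofman and Maldacena showed this for conformal theories [2]. Csáki, Reece and Terning [3] extended the claim to confining models. They simulated cascades of Kaluza–Klein (KK) modes, found that decays near threshold dominate, and concluded that events are spherical with either a hard or a soft wall.

The closest later work is that of Cesarotti, Reece and Strassler [4,5]. They analyzed the hard-wall scalar couplings analytically and simulated the resulting cascades. They obtained jetty events from two bulk fields or from boundary interactions. For a single self-coupled field they found roughly isotropic events, with KK-number violation growing over the bulk masses they sampled. Other work treats overlapping resonances [6], graviton cascade rates [7], and energy correlators from shock waves or fixed-order Witten diagrams [8,9]. To our knowledge, the event shape of the complete cascade has not been derived, and its large-$n$ limit has not been determined.

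Here we do this for one scalar with a cubic coupling. Write $\Delta=2+\nu$ with $\nu\ge0$. Let $S$ be the sphericity and $N_h$ the number of final hadrons. We prove two results.

**I. Even $\nu$, hard wall.** For every fixed $0<s<1$ and large $n$,

$$
\langle(1-S)^2\rangle\asymp n^{-1/2},\qquad \Pr(S<s)\asymp n^{-1/2},\qquad \langle N_h\rangle\asymp n. \tag{1.1}
$$

Here $\asymp$ means upper and lower bounds up to constant factors. The whole energy flow becomes uniform, with variance $O(n^{-1/2})$. This covers the scalar model of [3], which has $\nu=2$. With a soft wall and even $\nu$, all two-body decays vanish.

**II. Any other $\nu$, either wall.** For every $s>0$,

$$
\liminf_{n\to\infty}\Pr(S<s)>0,\qquad \langle N_h\rangle=n_{\rm eff}^{\,\alpha+o(1)},\qquad 0<\alpha<1, \tag{1.2}
$$

where $n_{\rm eff}$ is the initial mass in units of the confinement scale. The energy flow converges in distribution to a non-uniform random limit, which is the same for both walls. Its splitting function is (3.9), its two-point correlator is (5.5)–(5.6), and its collinear behavior is (5.7).

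In particular, the approximate isotropy seen in [4,5] at $\nu=0.15$ and $0.75$ does not survive at large $n$, while isotropy returns at $\nu=2,4,\dots$.

We use the approximation of [3,4]: the bulk coupling $g\sim1/N$ is sent to zero first, so the cascade is a sequence of on-shell two-body decays. There is no conflict with [2], where the bulk particle does not decay at leading order. Here it is trapped until it decays, and $g$ cancels from its branching ratios.

Several tools are borrowed. Martingales and multiplicity exponents are standard in fragmentation theory [10], and cascades with fixed mass ratios were studied in [11]. Sorting pairs by their last common ancestor is the idea of the jet calculus [12]. Our transform of the correlator is a version of the Lorentz partial-wave expansion of [13].

Section 2 defines the cascade, and Section 3 finds its branching ratios at large mass. Sections 4 and 5 prove results I and II. The overlap integrals are estimated in two appendices.

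## 2 The Large-$N$ Cascade

### 2.1 Modes and observables

Setting the AdS radius and the confinement scale to one, the action is

$$
\int d^4x\,dz\;e^{-\Phi}\left[\frac{(\partial_\mu\phi)^2-(\partial_z\phi)^2}{2z^3}-\frac{\nu^2-4}{2z^5}\phi^2-\frac{g}{6z^5}\phi^3\right]. \tag{2.1}
$$

For the hard wall, $\Phi=0$ and $0<z<1$, with a Dirichlet condition at $z=1$. The masses $m_n$ are the positive zeros of $J_\nu$, so $m_n\asymp n$. The modes are $\sqrt2\,z^{3/2}f_{m_n}(z)$, where $f_a=\sqrt z\,J_\nu(az)/J_\nu'(a)$.

For the soft wall [14], $\Phi=z^2$ and $m_n^2=4\bar n$, where $\bar n=n+1+\nu/2$. The modes are $\sqrt2\,c_nz^{2+\nu}L_n^\nu(z^2)$, with $c_n^2=n!/\Gamma(n+\nu+1)$.

For a decay $n\to j+k$, call the three masses $a,b,c$ and define

$$
x=\frac ba,\quad y=\frac ca,\quad \delta=a-b-c>0,\quad \varepsilon=\frac\delta a,\quad \Omega=[1-(x+y)^2][1-(x-y)^2].
$$

The daughters have momentum $p=a\sqrt\Omega/2$. Up to a constant, the coupling is

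$$
R=\int_0^1\frac{dz}{\sqrt z}\,f_af_bf_c\quad\text{(hard)},\qquad R=c_nc_jc_k\int_0^\infty dt\,t^{3\nu/2}e^{-t}L_n^\nu L_j^\nu L_k^\nu\quad\text{(soft)}. \tag{2.2}
$$

The ordered pair $(j,k)$ is produced isotropically with probability $w/Z$, where

$$
w=\sqrt\Omega\,R^2,\qquad Z=\sum_{j,k}w. \tag{2.3}
$$

Modes with $Z=0$ are stable. Sums over $i$ will run over the two daughters, which have mode numbers $n_i$, mass fractions $x_i$ and rapidities $\eta_i$ in the parent frame. Sums over $v$ will run over all particles in the cascade, with masses $m_v$ and laboratory rapidities $\eta_v$. The initial mode is at rest. Constants hidden in $\lesssim$ may depend on $\nu$ but not on mode numbers.

As in [3], $S=\frac32(1-\lambda_{\max})$, where $\lambda_{\max}$ is the largest eigenvalue of $\sum\vec p\,\vec p^{\,T}/\sum|\vec p|^2$, summed over stable hadrons.

To define the energy flow we follow [4] and let each stable hadron decay isotropically to two massless particles. For a bounded function $G$ of the direction $\omega$, set $\mathcal E_n(G)=m_n^{-1}\sum E\,G(\omega)$. Lorentz invariance fixes the mean energy distribution of the descendants of a particle with momentum $P$ and mass $m$:

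$$
e_P(\omega)=\frac{m^4}{4\pi(P^0-\vec P\cdot\omega)^3}. \tag{2.4}
$$

### 2.2 Two general facts

The first fact is an induction rule. For finite $X_n\ge0$ and random weights $W_i\ge0$,

$$
X_n\le Cm_n^s+\Big\langle\sum_iW_iX_{n_i}\Big\rangle,\quad \limsup_{n\to\infty}\Big\langle\sum_iW_ix_i^s\Big\rangle<1\quad\Longrightarrow\quad X_n\lesssim m_n^s. \tag{2.5}
$$

Indeed, the last average is at most some $\theta<1$ for $n>n_0$. Any constant that exceeds $C/(1-\theta)$ and covers $n\le n_0$ then closes the induction.

The second fact is that one hard decay can make a two-jet event, whatever happens afterwards. Conditional on any first decay with $\sinh\eta_1,\sinh\eta_2\ge\beta$,

$$
\Pr\left(S\le6/\beta^2\right)\ge1/9. \tag{2.6}
$$

To see this, work in the rest frame of one daughter. Consider the fraction of $\sum E^2$ carried by hadrons with nonnegative momentum along the boost direction. By isotropy its mean is at least $1/2$, so it is at least $1/4$ with probability at least $1/3$. After the boost, each of these hadrons has longitudinal momentum at least $\beta E$. Hence $\sum p_\parallel^2\ge\frac14\beta^2\sum E^2$, while $\sum p_\perp^2\le\sum E^2$. The two daughters are independent, and $S\le\frac32\sum p_\perp^2/\sum|\vec p|^2$, which gives (2.6).

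For every $\beta$, the condition holds on a nonempty open subset of the triangle $x,y,\varepsilon>0$.

## 3 Branching Ratios: Where Does the Mass Go?

Both walls involve the positive function

$$
T_\nu(x,y)=\int_0^\infty dt\,t\,K_\nu(t)I_\nu(xt)I_\nu(yt)=\sum_{r,s\ge0}t_{rs}\,x^{\nu+2r}y^{\nu+2s},
$$

$$
t_{rs}=\frac{\Gamma(1+\frac\nu2+r+s)\,\Gamma(1+\frac{3\nu}2+r+s)}{r!\,s!\,\Gamma(r+\nu+1)\,\Gamma(s+\nu+1)}. \tag{3.1}
$$

The series follows by expanding the two $I_\nu$, and is Bailey's Appell function [15]. At $\nu=0$ it sums to $\Omega^{-1/2}$.

For $t\ge1$ we have $I_\nu\le I_0$ and $K_\nu\lesssim K_0$, and the range $t<1$ contributes a bounded amount. Therefore

$$
T_\nu\lesssim\Omega^{-1/2},\qquad 4xy\varepsilon\le\Omega\asymp\varepsilon(\varepsilon+x)(\varepsilon+y). \tag{3.2}
$$

The first bound is uniform for $0\le\nu\le1$.

For the hard wall, Appendix A shows that $R=R_0+R_1$, with

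$$
R_0=-\frac{2\sin(\pi\nu/2)}{\pi a^2}\,\frac{T_\nu(x,y)}{J_\nu'(a)J_\nu'(b)J_\nu'(c)},\qquad |R_1|\lesssim\frac{bc}{\delta(\delta+b)(\delta+c)},\qquad |R|\lesssim1. \tag{3.3}
$$

It also shows that $|R_1|\gtrsim1/\delta$ when $\delta\ge1$, $a$ is large, and $x,y$ are bounded away from zero. This split, and the exact evaluation of its first term, are due to [4]. Our arguments need in addition that the bounds hold uniformly over all channels.

For the soft wall, Appendix B shows that $R=0$ for even $\nu$. For other $\nu$,

$$
\bar nR\to-\frac{\sin(\pi\nu/2)}\pi\,T_\nu(x,y),\qquad |R|\lesssim\frac{T_\nu(x',y')}{\bar n},\qquad (x',y')=\Big(1-\frac1{\bar n}\Big)(x,y). \tag{3.4}
$$

The convergence is uniform on compact subsets of the open triangle.

### 3.1 Even $\nu$

Now $R_0=0$. Using $|R|\lesssim1$ for $\delta<1$, and $c^2(\delta+c)^{-3/2}\le\sqrt a$, we find

$$
w\lesssim a^{-1}(1+\delta)^{-3/2}\,b^2(\delta+b)^{-3/2}. \tag{3.5}
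$$

The spacing of the masses is bounded above and below. Thus $b$ and $\delta$ can be summed like integers up to $a$, and (3.5) gives $Z\lesssim\sqrt a$.

Conversely, there are $\gtrsim a$ channels with $x,y\ge1/3$ and $1\le\delta\lesssim1$, and each has $w\gtrsim a^{-1/2}$. Hence $Z\asymp\sqrt a$, only finitely many modes are stable, and for large $a$

$$
\Pr(x,y\ge1/3)\ge\kappa>0. \tag{3.6}
$$

A fixed open subset $U$ of the triangle contains $\gtrsim a^2$ channels with $w\gtrsim a^{-2}$. So

$$
\Pr\big((x,y)\in U\big)\gtrsim a^{-1/2}. \tag{3.7}
$$

Finally, $\sinh^2\eta_1=p^2/b^2\lesssim\delta(\delta+b)/b^2$. Inserting this in (3.5) and dividing by $Z$ gives

$$
\begin{aligned}
\langle x^s\sinh^2\eta_1\rangle&\lesssim a^{-3/2-s}\sum_{b,\delta}b^{s-1/2}(1+\delta)^{-1/2}\lesssim a^{-1/2}&&(s\ge0),\\
\langle x^s\sinh^4\eta_1\rangle&\lesssim a^{-3/2-s}\sum_{b,\delta}a\,b^{s-2}\lesssim a^{-1/2}&&(s>1).
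\end{aligned} \tag{3.8}
$$

Since $\delta=a\sum_ix_i(\cosh\eta_i-1)\le\frac a2\sum_ix_i\sinh^2\eta_i$, we also have $\langle\delta\rangle\lesssim\sqrt a$.

### 3.2 Generic $\nu$

Let $\nu$ be anything other than an even integer, and first stay in a compact subset of the open triangle.

For the hard wall, $J_\nu'(a)^2\sim2/\pi a$, so $R_0\asymp a^{-1/2}$ dominates $R_1=O(1/a)$. This gives

$$
w\sim\frac\pi{2a}\sin^2\frac{\pi\nu}2\;xy\sqrt\Omega\,T_\nu^2,
$$

with $a^2/\pi^2$ channels per unit area of the $(x,y)$ plane. For the soft wall,

$$
w\sim\frac1{\pi^2\bar n^2}\sin^2\frac{\pi\nu}2\;\sqrt\Omega\,T_\nu^2,
$$

with $4\bar n^2xy$ channels per unit area. Both lead to the probability density

$$
\boxed{\;\rho_\nu(x,y)\propto xy\,\sqrt{\Omega(x,y)}\;T_\nu(x,y)^2\;} \tag{3.9}
$$

We must check that no probability collects at the edges. Set $(h,Z_0)=(1/a,\,a)$ for the hard wall and $(1/2\bar n,\,1)$ for the soft wall. In both cases,

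$$
w\lesssim Z_0\,h^2\,[xy(\varepsilon+h)]^{-1/2}.
$$

For the hard wall this follows from (3.2) and (3.3), which give $w\lesssim a^{-1/2}(1+\delta)^{-1/2}$. For the soft wall it follows from (3.2), (3.4) and $\Omega(x,y)\le\Omega(x',y')$.

The allowed values of $x$, and of $y$, exceed $h$ and are at least $h$ apart. The squares $[x-h,x]\times[y-h,y]$ attached to different channels therefore do not overlap. The weight of a boundary strip is then at most a constant times $Z_0\int dx\,dy\,(xy\varepsilon)^{-1/2}$, taken over a strip wider by $2h$. This integral tends to zero with the width of the strip.

It follows that $Z\asymp Z_0$ and that the law of $(x,y)$ converges weakly to $\rho_\nu$.

The total width is proportional to $g^2Z/a$. In every case it is therefore at most of order $g^2$ times the level spacing, uniformly in $n$.

## 4 Dynamics for Even $\nu$: Spherical Event Shapes

The lower bounds on $\Pr(S<s)$ and $\langle(1-S)^2\rangle$ in (1.1) follow from (2.6) and (3.7). For the upper bounds we control the numerator and the denominator of the sphericity tensor separately.

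### 4.1 Accumulated boosts

For $s>1$, (3.6) gives $\limsup\langle\sum_ix_i^s\rangle<1$. We have $e^{4\eta}\le1+C(\sinh\eta+\sinh^4\eta)$, so (3.8) and the Cauchy–Schwarz inequality give

$$
\limsup\Big\langle\sum_ix_i^se^{4\eta_i}\Big\rangle<1. \tag{4.1}
$$

Rapidities obey the triangle inequality. Rule (2.5) therefore yields

$$
\Big\langle\sum_vm_v^se^{4\eta_v}\Big\rangle\lesssim a^s\qquad(s>1). \tag{4.2}
$$

Next let $D_n=\langle\sum_vm_v^2\sinh^4\eta_v\rangle$. We use $\sinh(\eta_i+\eta)\le e^{\eta_i}\sinh\eta+\sinh\eta_i$, and apply (4.2) with $s=2$ to each daughter. For any $\epsilon>0$,

$$
D_n\le(1+\epsilon)\Big\langle\sum_ie^{4\eta_i}D_{n_i}\Big\rangle+C_\epsilon a^2\Big\langle\sum_ix_i^2\sinh^4\eta_i\Big\rangle.
$$

The last term is $O(a^{3/2})$ by (3.8). For small $\epsilon$, (4.1) and (2.5) with $s=3/2$ give

$$
D_n\lesssim a^{3/2}. \tag{4.3}
$$

We also need $A_n=\langle\sum E^2\rangle$, summed over stable hadrons. Averaging over the direction of each boost gives

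$$
A_n\le\Big\langle\sum_i\big(1+\tfrac43\sinh^2\eta_i\big)A_{n_i}\Big\rangle.
$$

Compare this with the trial function $V(m)=me^{-B/\sqrt m}$. We always have $V(m_{n_i})/V(a)\le x_i$. On the event in (3.6), the ratio is smaller by a further factor of at least $e^{-B/(5\sqrt a)}$. Hence

$$
\Big\langle\sum_i\big(1+\tfrac43\sinh^2\eta_i\big)\frac{V(m_{n_i})}{V(a)}\Big\rangle\le1+\frac C{\sqrt a}-\frac{2\kappa}3\Big(1-e^{-B/(5\sqrt a)}\Big).
$$

Choose $a_0$ large enough that $C/\sqrt{a_0}\le\kappa/3$, and then take $B$ large. The right side is at most one for all $a\ge a_0$. Induction gives $A_n\lesssim V(a)\le a$.

### 4.2 The sphericity tensor

Let $Q$ be the traceless part of $\sum\vec p\,\vec p^{\,T}$. Consider a particle $v$ with four-velocity $u$. By isotropy, the mean of $\sum p^\mu p^\nu$ over its stable descendants is a multiple of $u^\mu u^\nu$ plus a multiple of the metric. The first coefficient is at most $\frac43A_{n_v}\lesssim m_v$. Its mean contribution to $Q$ therefore has norm $\lesssim m_v\sinh^2\eta_v$.

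Now reveal the decays one at a time. The conditional mean of $Q$ is a martingale that starts at zero. Each step replaces one such contribution by two. Martingale increments are orthogonal, so

$$
\langle\|Q\|^2\rangle\lesssim D_n\lesssim a^{3/2}. \tag{4.4}
$$

For the denominator, assign the value $F=m+B\sqrt m$ to an unstable mode and $F=0$ to a stable one, with a new constant $B$. The quantity $\sqrt b+\sqrt c-\sqrt a$ is always at least $-\delta/\sqrt a$. On the event in (3.6) it is at least $0.15\sqrt a$. The mean change of $\sum F$ in one decay is therefore at least

$$
-C\sqrt a+B\,(0.15\,\kappa\sqrt a-C)-C(1+B).
$$

The last term allows for stable daughters. If $B$ is large, this expression is nonnegative for all $a$ above some $a_1$, which we take larger than every stable mass.

Stop each branch when its mass falls below $a_1$. The resulting $\sum F$ equals its initial value, plus a nonnegative drift, plus a martingale. The decay of $v$ changes $\sum F$ by at most $\delta+C\sqrt{m_v}$. This has mean square $\lesssim m_v^{3/2}$, because $\delta^2\le m_v\delta$. By (4.2), the martingale has variance $\lesssim a^{3/2}$.

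Chebyshev's inequality now gives $\sum F\ge a/2$, except with probability $O(a^{-1/2})$. Outside this exceptional event, the stopped cascade contains $\gtrsim a$ unstable particles.

The subsequent cascade of each of these contains a decay into two stable hadrons. Only finitely many channels lie below $a_1$, so the two hadrons have relative rapidity at least some $\eta_0>0$. One of them must have laboratory rapidity at least $\eta_0/2$. Thus, with probability $1-O(a^{-1/2})$,

$$
N_h\gtrsim a,\qquad \sum|\vec p|^2\gtrsim a. \tag{4.5}
$$

We always have $N_h\le a/m_1$ and $1-S\le\frac32\|Q\|/\sum|\vec p|^2$. Equations (4.4) and (4.5) therefore give $\langle(1-S)^2\rangle\lesssim a^{-1/2}$. Markov's inequality bounds $\Pr(S<s)$, which completes (1.1).

### 4.3 The full energy flow

When a particle $v$ decays, the conditional mean of the energy distribution changes by $e_{P_1}+e_{P_2}-e_P$. In the parent frame, (2.4) gives $\|e_{P_i}-m_{n_i}/4\pi\|_{L^1}\lesssim p$. The change therefore has norm $\lesssim p+\delta\lesssim\sqrt{m_v\delta}$.

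The boost to the laboratory multiplies this norm by at most $e^{\eta_v}$. The final decays to massless particles contribute increments $\lesssim e^{\eta_v}$. Orthogonality and (4.2) then give

$$
\Big\langle\Big|\mathcal E_n(G)-\int\frac{d\omega}{4\pi}G\Big|^2\Big\rangle\lesssim\frac{\|G\|_\infty^2}{a^2}\Big\langle\sum_vm_v^{3/2}e^{2\eta_v}\Big\rangle\lesssim\frac{\|G\|_\infty^2}{\sqrt n}. \tag{4.6}
$$

This proves result I.

## 5 Dynamics for Generic $\nu$: Self-Similar Cascades and Jets

### 5.1 Directionality and multiplicity

The density $\rho_\nu$ is positive throughout the triangle. Combining this with (2.6) proves the first statement in (1.2).

From now on, averages without a mode label refer to $\rho_\nu$. Define $\alpha$ by

$$
2\langle x^\alpha\rangle=1. \tag{5.1}
$$

The left side decreases from 2 at $\alpha=0$ to $\langle x+y\rangle<1$ at $\alpha=1$, so there is a unique root in $(0,1)$.

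The mean multiplicity of an unstable mode is the average of the sum of its daughters' mean multiplicities. For $s>\alpha$, weak convergence and (2.5) give $\langle N_h\rangle_n\lesssim m_n^s$. For $0<s<\alpha$ we have $\langle\sum_ix_i^s\rangle_n\ge1$ at large $n$, and induction gives $\langle N_h\rangle_n\gtrsim m_n^s$. This completes (1.2).

Now consider the infinite cascade of a particle of unit mass, in which every decay is drawn from $\rho_\nu$. Let $\xi=x(\cosh\eta_1+\cos\vartheta\sinh\eta_1)$ be the light-cone momentum fraction of a daughter, with $\cos\vartheta$ uniform. Define

$$
\chi(\gamma)=2\big\langle x^{-\gamma}\xi^{2+\gamma}\big\rangle=2\left\langle x^2\,\frac{\sinh[(3+\gamma)\eta_1]}{(3+\gamma)\sinh\eta_1}\right\rangle. \tag{5.2}
$$

This function increases for $\gamma\ge-3$, and $\chi(0)=\langle\xi^2+(1-\xi)^2\rangle<1$. It is finite for $-3\le\gamma<2$, since $\rho_\nu\lesssim\rho_0$ by (3.2) and $\rho_0$ gives the finite result (5.8).

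Let $\mathcal E^{(d)}$ be the sum of $e_{P_v}$ over generation $d$. This is a martingale of probability measures on the sphere, so it converges almost surely to a limit $\mathcal E_\infty$. Averaging over one boost at a time gives

$$
\Big\langle\sum_{v\in\text{generation }d}E_v^2\Big\rangle\le\chi(0)^d. \tag{5.3}
$$

For fixed $d$, the rescaled momenta in the first $d$ generations of the KK cascade converge in law to those of the infinite cascade. Given these momenta, the later subcascades are independent and have means (2.4). They therefore change $\mathcal E_n(G)$ by a mean square of at most $\|G\|_\infty^2[\chi(0)^d+o(1)]$.

Taking $n\to\infty$ and then $d\to\infty$ shows that $\mathcal E_n\to\mathcal E_\infty$ in distribution. The total energy is fixed, so all smeared energy correlators converge too.

The limit is not uniform. The variance of $\mathcal E_\infty(G)$ is at least that of $\mathcal E^{(1)}(G)$. The latter is positive for a quadrupole $G$, because both daughters contribute a positive quadrupole moment along their common axis.

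### 5.2 The energy–energy correlator

Let $\sigma(d\zeta)$ be the distribution of $\zeta=(1-\omega\cdot\omega')/2$ under $\langle\mathcal E_\infty(d\omega)\,\mathcal E_\infty(d\omega')\rangle$. Perfectly spherical events would give $\sigma=d\zeta$. With $P_\ell$ the Legendre function, define

$$
h_\gamma(\zeta)=\zeta\,P_{1+\gamma/2}(2/\zeta-1),\qquad M(\gamma)=\int h_\gamma\,d\sigma,
$$

$$
M_0(\gamma)=2\Big\langle\int d\omega\,d\omega'\,e_{P_1}(\omega)\,e_{P_2}(\omega')\,h_\gamma(\zeta)\Big\rangle. \tag{5.4}
$$

Here $P_1$ and $P_2$ are the daughter momenta in a single decay, so $M_0$ is an explicit integral over (2.4) and (3.9).

Let $\gamma_*$ be the root of $\chi=1$ in $(0,2)$, and set $\gamma_*=2$ if there is none. We claim that

$$
\boxed{\;M(\gamma)=\frac{M_0(\gamma)}{1-\chi(\gamma)},\qquad -3\le\operatorname{Re}\gamma<\gamma_*\;} \tag{5.5}
$$

Take two null momenta $q,q'$ and an observer with four-velocity $u$. The observer measures

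$$
\zeta=\frac{q\cdot q'}{2(u\cdot q)(u\cdot q')}=\frac1{\cosh^2r}.
$$

Here $r$ is the distance, in the hyperbolic space of velocities, from $u$ to the geodesic joining $q$ and $q'$. The contribution of this pair to $M$ is

$$
(u\cdot q)(u\cdot q')\,h_\gamma(\zeta)=\tfrac12\,q\cdot q'\;P_{1+\gamma/2}(\cosh2r).
$$

On functions of $r$, the hyperbolic Laplacian is $4\partial_t(t^2-1)\partial_t$, with $t=\cosh2r$. The contribution is thus a smooth eigenfunction in $u$, with eigenvalue $(2+\gamma)(4+\gamma)$.

The average of such an eigenfunction over a sphere of radius $\eta$ solves the radial equation and is regular at $\eta=0$. It therefore equals the value at the center times

$$
\frac{\sinh[(3+\gamma)\eta]}{(3+\gamma)\sinh\eta}.
$$

Averaging over the orientation of a daughter's cascade performs exactly this spherical average of the observer's velocity. Rescaling the daughter's mass supplies a factor $x_i^2$. Moving a pair one generation down the tree thus multiplies its mean contribution by $\chi(\gamma)$.

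Now sort the pairs by the generation $d$ of their last common ancestor. By (5.3), pairs that never separate carry no weight. The term $d=0$ is $M_0$, because the two subcascades are independent. The general term is $M_0\chi^d$, and summing gives (5.5).

For real $\gamma$ all terms are positive. For complex $\gamma$ the sum converges absolutely, since Laplace's integral

$$
P_\ell(t)=\frac1\pi\int_0^\pi d\varphi\,\big(t+\sqrt{t^2-1}\cos\varphi\big)^\ell
$$

gives $|h_\gamma|\le h_{\operatorname{Re}\gamma}$.

It remains to check that $M_0$ is finite for $\gamma<2$. The daughters are back to back. If $\omega$ and $\omega'$ are within $\pi/3$ of each other, one of them is at least $\pi/3$ from its own daughter's direction. There (2.4) is at most $2/\pi$. The other distribution has integral at most one, and the singularity $\zeta^{-\gamma/2}$ is integrable. This proves (5.5).

As a check, $h_0=2-\zeta$, so energy and momentum conservation require $M(0)=3/2$. Equation (5.5) gives $\langle3E_1E_2-p^2\rangle/\langle2E_1E_2-\frac23p^2\rangle=3/2$.

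On the line $\operatorname{Re}\gamma=-3$, $M$ is a Mehler–Fock transform [16]. Inverting it gives the correlator at all angles, as a distribution:

$$
\frac{d\sigma}{d\zeta}=\frac2{\zeta^3}\int_0^\infty d\tau\,\tau\tanh(\pi\tau)\,P_{-\frac12+i\tau}\Big(\frac2\zeta-1\Big)\,\frac{M_0(-3+2i\tau)}{1-\chi(-3+2i\tau)}. \tag{5.6}
$$

### 5.3 The collinear limit

For $\operatorname{Re}\gamma>0$, Laplace's integral gives

$$
h_\gamma=C_\gamma\,\zeta^{-\gamma/2}\,[1+O(\zeta)],\qquad C_\gamma=\frac{\Gamma(3+\gamma)}{\Gamma(2+\gamma/2)^2},
$$

locally uniformly in $\gamma$. Hence $\int\zeta^{-\gamma/2}d\sigma$ differs from $M/C_\gamma$ by a function analytic for $0<\operatorname{Re}\gamma<\gamma_*+2$.

Suppose $\gamma_*<2$. Then (5.5) has a simple pole at $\gamma_*$. It has no other singularity on the line $\operatorname{Re}\gamma=\gamma_*$: since $\xi/x$ has a density, $|\chi|<1$ elsewhere on that line.

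We now use the Wiener–Ikehara theorem [17]. It states that if $A$ is nondecreasing, $\int e^{-sT}dA(T)$ converges for $\operatorname{Re}s>1$, and this transform minus $L/(s-1)$ extends continuously to $\operatorname{Re}s=1$, then $A(T)\sim Le^T$. Apply it to

$$
A(T)=\int_{\zeta\ge e^{-T}}\zeta^{-1-\gamma_*/2}\,d\sigma,\qquad L=\frac{M_0(\gamma_*)}{2C_{\gamma_*}\chi'(\gamma_*)}.
$$

One integration by parts yields

$$
\boxed{\;\sigma([0,\zeta])\sim\frac{M_0(\gamma_*)}{\gamma_*\,C_{\gamma_*}\,\chi'(\gamma_*)}\;\zeta^{\gamma_*/2}\qquad(\zeta\to0)\;} \tag{5.7}
$$

Averaged over a cone of opening angle $\theta$, the correlator therefore diverges as $\theta^{\gamma_*-2}$. This is the power-law signature of jets.

If instead $\gamma_*=2$, then $\sigma([0,\zeta])=O(\zeta^{1-\epsilon})$ for every $\epsilon>0$. Events remain anisotropic, but there is no power-law collinear enhancement. This completes result II.

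### 5.4 A solvable limit

Although $\nu=0$ is even, the factor $\sin^2(\pi\nu/2)$ has canceled from (3.9). The limit $\nu\to0^+$, taken after $n\to\infty$, is therefore nontrivial:

$$
\rho_0=8xy/\sqrt\Omega.
$$

Let $\xi_\pm$ be the endpoints of the range of $\xi$. Then

$$
x^2=\xi_+\xi_-,\qquad y^2=(1-\xi_+)(1-\xi_-),\qquad \sqrt\Omega=\xi_+-\xi_-.
$$

In these variables, $\rho_0$ is the uniform distribution on $0<\xi_-<\xi_+<1$. Substituting $\xi_-=t\,\xi_+$ gives

$$
2\langle x^s\rangle=\frac8{(2+s)^2},\qquad \chi(\gamma)=\frac1{3+\gamma}\int_0^1dt\,\frac{t^{-\gamma/2}(1-t^{3+\gamma})}{1-t}=\frac{\psi(4+\frac\gamma2)-\psi(1-\frac\gamma2)}{3+\gamma}, \tag{5.8}
$$

where $\psi$ is the digamma function.

Here $\chi(1)=88/105<1$, and $\chi$ diverges as $\gamma\to2$, so the root lies between 1 and 2. By (3.2) and dominated convergence, the exponents obey

$$
\alpha\to2\sqrt2-2,\qquad \gamma_*\to\gamma_0\approx1.27,\qquad \psi\Big(4+\frac{\gamma_0}2\Big)-\psi\Big(1-\frac{\gamma_0}2\Big)=3+\gamma_0. \tag{5.9}
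$$

In particular, (5.7) applies for all sufficiently small $\nu>0$, with either wall.

## 6 Conclusions

We have determined when the cascade of a self-coupled bulk scalar becomes spherical. It does so only for even operator dimension, where the scale-invariant part of the coupling vanishes. In that case rare hard decays set the rate $n^{-1/2}$. For all other dimensions the scale-invariant part dominates and the wall drops out. The event shape is then governed by (3.9) and (5.5), whether the spectrum is of KK type or of Regge type.

The estimates also suggest why this is hard to see numerically. With a hard wall, the two parts of the coupling contribute roughly $n\sin^2(\pi\nu/2)$ and $\sqrt n$ to $Z$. One thus expects a crossover at $n\sim\sin^{-4}(\pi\nu/2)$, which is large near even $\nu$. This last remark is only an estimate, and is not used above.

Our proofs do not cover fields with spin, a UV brane, or overlapping resonances. In particular, they do not decide the gauge-field examples of [3]. We have also not located the full range of $\nu$ in which $\gamma_*<2$. They do show that having a gravity dual does not by itself make the decay of a heavy, narrow hadron spherical.

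## Appendix A: Hard-Wall Overlaps

We use the standard Bessel-function formulas of [16]. Since $\sqrt t\,J_\nu(t)$ is bounded and $|J_\nu'(a)|\asymp a^{-1/2}$, the functions $f_a$ are uniformly bounded. Thus $|R|\lesssim1$.

On the real axis $f_a=\operatorname{Re}\hat f_a$, where $\hat f_a=\sqrt z\,H_\nu^{(1)}(az)/J_\nu'(a)$. The function $z^{-1/2}\hat f_af_bf_c$ is integrable at the origin and decays as $e^{-\delta\operatorname{Im}z}$. We may therefore deform the contour:

$$
R=\operatorname{Re}\left(\int_0^{i\infty}-\int_1^{1+i\infty}\right)\frac{dz}{\sqrt z}\,\hat f_af_bf_c\equiv R_0+R_1.
$$

In the first integral, use

$$
H_\nu^{(1)}(it)=\frac2{\pi i}\,e^{-i\pi\nu/2}K_\nu(t),\qquad J_\nu(it)=e^{i\pi\nu/2}I_\nu(t).
$$

This gives $R_0$ as stated in (3.3).

On the second contour, Hankel's expansions and $J_\nu(a)=J_\nu(b)=0$ give, uniformly for $t\ge0$,

$$
\hat f_a(1+it)=-ie^{-at}\,[1+O(1/a)],\qquad f_b(1+it)=i\sinh bt+O(e^{bt}/b). \tag{A.1}
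$$

They also give $|f_b'(1+it)|\lesssim be^{bt}$. Since $f_b(1)=0$, it follows that $|f_b(1+it)|\lesssim e^{bt}\min(1,bt)$. Hence

$$
|R_1|\lesssim\int_0^\infty dt\,e^{-\delta t}\min(1,bt)\min(1,ct)\lesssim\frac{bc}{\delta(\delta+b)(\delta+c)}.
$$

For the lower bound, (A.1) gives

$$
R_1=\int_0^\infty dt\,\operatorname{Re}\big[(1+it)^{-1/2}\big]\,e^{-at}\sinh bt\,\sinh ct+O\Big(\frac1{\delta\min(b,c)}\Big).
$$

The integrand is positive. If $\delta\ge1$ and $x,y\ge x_0>0$, it is bounded below by a positive constant on $1/2\delta\le t\le1/\delta$. The integral is then $\gtrsim1/\delta$, while the error is $O(1/a\delta)$.

## Appendix B: Soft-Wall Overlaps

In (2.2), expand $L_j^\nu$ and $L_k^\nu$ in powers $t^r$ and $t^s$, and put $q=r+s$. Each term is evaluated with

$$
\int_0^\infty dt\,t^{\nu+\mu}e^{-t}L_n^\nu(t)=\frac{\Gamma(\nu+\mu+1)\,\Gamma(n-\mu)}{n!\,\Gamma(-\mu)},\qquad \mu=\frac\nu2+q.
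$$

An open channel has $n>j+k+3(1+\nu/2)$, so $n>\mu$. The reflection formula gives

$$
\frac1{\Gamma(-\mu)}=-\frac{(-1)^q}\pi\,\Gamma(1+\mu)\sin\frac{\pi\nu}2.
$$

This sign cancels the sign of the Laguerre coefficients, so all terms add:

$$
R=-\frac{\sin(\pi\nu/2)}\pi\,F\sum_{r\le j,\;s\le k}t_{rs}\,x^{2r}y^{2s}\,\Pi_{rs}, \tag{B.1}
$$

$$
F=\frac{c_n\,\Gamma(n-\nu/2)}{n!\,c_jc_k},\qquad \Pi_{rs}=\frac{\prod_{l=1}^r\big(1-\frac{l+\nu/2}{\bar j}\big)\prod_{l=1}^s\big(1-\frac{l+\nu/2}{\bar k}\big)}{\prod_{l=1}^q\big(1-\frac{l+\nu+1}{\bar n}\big)}.
$$

Here $x^2=\bar j/\bar n$ and $y^2=\bar k/\bar n$. For even $\nu$, (B.1) vanishes.

Stirling's formula gives $F\lesssim(xy)^\nu/\bar n$ in every channel, and $F\sim(xy)^\nu/\bar n$ when $j,k\to\infty$. In the same limit $\Pi_{rs}\to1$ at fixed $r,s$. It remains to bound $\Pi_{rs}$ uniformly.

Merge the lists $\{l/\bar j\}_{l\le r}$ and $\{l/\bar k\}_{l\le s}$ in increasing order. At most $\tau(\bar j+\bar k)$ entries are less than or equal to any given $\tau$. The $l$-th entry is therefore at least $l/(\bar j+\bar k)$, and

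$$
\Pi_{rs}\le\prod_{l=1}^q\frac{1-l/(\bar j+\bar k)}{1-(l+\nu+1)/\bar n}.
$$

Since $\bar j+\bar k<\bar n$, each factor with $l\le\bar n/2$ is at most $1+C/\bar n$ for large $n$.

A factor with $l>\bar n/2$ occurs only if $\bar j+\bar k>\bar n/2$. The threshold condition then gives

$$
\bar n-\bar j-\bar k>2\sqrt{\bar j\bar k}\ge\sqrt{\bar n}.
$$

For $\bar n\ge4(\nu+1)^2$, this implies $l(\bar n-\bar j-\bar k)\ge(\nu+1)(\bar j+\bar k)$, so the factor is at most one. Thus $\Pi_{rs}\lesssim1$.

Dominated convergence in (B.1) now gives the limit in (3.4). Finally, $q<\bar n$ implies $x^{\nu+2r}y^{\nu+2s}\lesssim x'^{\,\nu+2r}y'^{\,\nu+2s}$, which gives the bound in (3.4).

## References

1. M. J. Strassler, arXiv:0801.0629.
2. D. M. Hofman and J. Maldacena, JHEP 05 (2008) 012, arXiv:0803.1467.
3. C. Csáki, M. Reece and J. Terning, "The AdS/QCD Correspondence: Still Undelivered," arXiv:0811.3001.
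4. C. Cesarotti, M. Reece and M. J. Strassler, "Spheres to Jets: Tuning Event Shapes with 5d Simplified Models," arXiv:2009.08981.
5. C. Cesarotti, M. Reece and M. J. Strassler, "The Efficacy of Event Isotropy as an Event Shape Observable," arXiv:2011.06599.
6. A. Costantino, S. Fichet and P. Tanedo, arXiv:2002.12335.
7. V. S. H. Lee, L. Randall and M. Riojas, arXiv:2609.36234.
8. C. Csáki and A. Ismail, arXiv:2403.12123; C. Csáki, S. Ferrante and A. Ismail, arXiv:2412.02738.
9. L. Ricci and R. Sundrum, arXiv:2601.10674.
10. J. Bertoin, "Different Aspects of a Model for Random Fragmentation Processes," arXiv:math/0502132.
11. O. V. Utyuzh, G. Wilk and Z. Włodarczyk, arXiv:hep-ph/9906442.
12. K. Konishi, A. Ukawa and G. Veneziano, Nucl. Phys. B 157 (1979) 45.
13. M. Koloğlu, P. Kravchuk, D. Simmons-Duffin and A. Zhiboedov, arXiv:1905.01311.
14. A. Karch, E. Katz, D. T. Son and M. A. Stephanov, Phys. Rev. D 74 (2006) 015005, arXiv:hep-ph/0602229.
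15. W. N. Bailey, Proc. London Math. Soc. 40 (1936) 37.
16. *NIST Digital Library of Mathematical Functions*, Chapters 10, 14 and 18.
17. J. Korevaar, *Tauberian Theory: A Century of Developments* (Springer, 2004), Chapter III.
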